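\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ob}{\overline{\Omega}}
\newcommand{\ou}{\overline{u}}
\newcommand{\uu}{\underline{u}}
\newcommand{\head}[1]{\bigskip\noindent{\it #1}.}

\begin{document}

\begin{center}{\bf\large Non-uniqueness without a comparison principle for Isaacs equations with measurable coefficients and critical growth in the gradient}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract}. We prove that a uniformly elliptic Isaacs equation with a definite quadratic gradient term acquires a second, large solution when its zero order coefficient is perturbed so as to become positive on a set of positive measure. The coefficients, including the leading ones, are only measurable. The zero order coefficient lies in $L^n$ and may change sign in an arbitrary way. We assume neither a comparison principle nor the existence of a strong solution. For nonnegative zero order coefficients we also obtain the global bifurcation diagrams. An example shows that our geometric hypothesis cannot be omitted.}

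\section{Introduction and Main Results}

This note concerns multiplicity of solutions for equations modelled on
\begin{equation}\label{model}
-a_{ij}(x)\partial_{ij}u-b_i(x)\partial_iu=c(x)u+\langle M(x)Du,Du\rangle+h(x).
\end{equation}
The existence theory of Sirakov \cite{S1} covers fully nonlinear versions of \eqref{model} with measurable and unbounded coefficients. The known multiplicity results for non-divergence equations, starting with the main theorem of \cite{S2}, require much more. Our aim is to close this gap.

Let $\Omega\subset\R^n$ be a bounded domain with a uniform exterior cone condition, $c\in L^n(\Omega)$ and $g\in C(\partial\Omega)$. Writing $G[u]=G(x,Du,D^2u)$, we study
\begin{equation}\label{main}
-G[u]=c(x)u\ \mbox{ in }\Omega,\qquad u=g\ \mbox{ on }\partial\Omega .
\end{equation}
Solutions belong to $C(\ob)$, and differential inequalities are meant in the $L^n$-viscosity sense \cite{CCKS}. Let $\M^\pm$ be the Pucci operators with ellipticity constants $\nu\le1\le1/\nu$. We always assume that $G$ is measurable in $x$, that $|G(x,0,0)|\le k(x)$, and that
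\begin{equation}\tag{S}
G(x,p,X)-G(x,p',X')\le\M^+(X-X')+(b(x)+\mu|p|+\mu|p'|)|p-p'|
\end{equation}
for all $p,p',X,X'$, where $\mu>0$, $0\le k\in L^n$ and $0\le b\in L^q$, $q>n$.

The earlier results are as follows.
\begin{enumerate}
\item Problem \eqref{main} is solvable if $c$ is bounded above by a negative constant, or if the data and $c^+$ are small \cite{S1}. That paper gives one example with two solutions, and asks whether non-uniqueness is the rule when $c^+\not\equiv0$.
\item For the Laplacian and $c\gneqq0$ this was studied in \cite{JS,ACJT,CJ,So}. The theorem in \cite{S2} gives two solutions of \eqref{model} for small $c\gneqq0$, and two bifurcation diagrams. There $\Omega$ is $C^2$, the coefficients are bounded, $a_{ij}$ are continuous, and $M$ is uniformly definite on the support of $c$.
\item Nornberg and Sirakov \cite{NS} treated fully nonlinear operators, with $c\gneqq0$ and $M$ definite in $\Omega$. They assume that the principal part has small oscillation in $x$, that its Dirichlet problem is uniquely solvable, and that the problem with $c=0$ has a strong solution.
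\item Sign-changing $c$ was considered for the Laplacian in \cite{JQ,DF} with constant $M$, and in \cite{DFJ} with the supports of $c^+$ and $c^-$ at a positive distance. See \cite{RS} for divergence form operators.
\end{enumerate}

For measurable $a_{ij}$ the comparison principle fails, even for linear equations \cite{Na}, and there is no gradient estimate. Thus there is no solution operator whose degree could be computed, and a strict supersolution need not be a barrier. It is not even clear that solvability survives a small perturbation of $c$. We show that the multiplicity results hold nevertheless.

We use three further hypotheses. The first is
\begin{equation}\tag{H}
|G(x,tp,tX)-tG(x,p,X)|\le|t-1|(\mu|p|^2+k(x)),\qquad 1/2\le t\le2.
\end{equation}
Both (S) and (H) hold for \eqref{model}, and for any Isaacs operator
$$
\inf_\alpha\sup_\beta\big\{a^{\alpha\beta}_{ij}\partial_{ij}u+b_i^{\alpha\beta}\partial_iu+\langle M^{\alpha\beta}Du,Du\rangle+h^{\alpha\beta}\big\}
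$$
with measurable coefficients, $\nu I\le (a_{ij}^{\alpha\beta})\le\nu^{-1}I$, $|b^{\alpha\beta}|\le b$, $|M^{\alpha\beta}|\le\mu/2$ and $|h^{\alpha\beta}|\le k$. The other two concern the gradient term.
\begin{itemize}
\item[(M)] There are $\mu_1>0$ and an open set $\omega\subset\Omega$ with finitely many components, such that $c\le0$ a.e.\ outside $\omega$, and $G(x,p,0)\ge\mu_1|p|^2-b(x)|p|-k(x)$ in $\omega$.
\item[(C)] The set $\omega$ has the cone property: there are $\vartheta\in(0,1/4)$ and $s_0>0$ such that for each $x\in\omega$ some unit vector $e$ satisfies $B_{4\vartheta s}(x+se)\subset\omega$ for $0<s\le s_0$.
\end{itemize}
Negative definite gradient terms are covered by changing $u$ to $-u$. If $\Omega$ is Lipschitz, (M) and (C) hold when $M\ge\mu_1I$ near $\mathrm{supp}(c^+)$. This is the form in which the proof sketched in \cite{S2} uses its hypothesis, since it works in balls centered on the support.

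\begin{theo}\label{t1}
Assume (H). Let $c_0\in L^n(\Omega)$, $c_0\le0$, and suppose \eqref{main} with $c=c_0$ has a solution $u_0$. There are $\delta_0,C>0$, depending only on $n,\nu,\mu,b,k,\Omega,c_0,u_0$, with the following property. If $\|c-c_0\|_n\le\delta_0$, $c^+\not\equiv0$, and (M), (C) hold, then \eqref{main} has two solutions $u_1\le u_2$ with
$$
\|u_1-u_0\|_\infty\le C\|c-c_0\|_n,\qquad \max_{\ob}(u_2-u_1)\ge\frac{\delta_0}{\|c^+\|_n}.
$$
\end{theo}

Denote by $(P_\lambda)$ the problem \eqref{main} with $\lambda c$ in place of $c$.

\begin{theo}\label{t2}
Assume (H), (M), $c^+\not\equiv0$, and let $u_0$ solve $(P_0)$.

{\rm(i)} For small $\lambda>0$, $(P_\lambda)$ has solutions $u_{\lambda,1}\le u_{\lambda,2}$ such that $u_{\lambda,1}\to u_0$ uniformly as $\lambda\to0$, and $C^{-1}\le\lambda\max u_{\lambda,2}\le C$.

\smallskip\noindent
Assume in addition (C), $c\ge0$, $cu_0\not\equiv0$, and that $u_0$ either has no zero in $\Omega$ or belongs to $W^{2,n}_{loc}$.

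{\rm(ii)} If $u_0\ge0$, there is $\bar\lambda\in(0,\infty)$ such that, among functions $u\ge u_0$, $(P_\lambda)$ has at least two ordered solutions for $0<\lambda<\bar\lambda$, at least one for $\lambda=\bar\lambda$, and none for $\lambda>\bar\lambda$. A connected set of such solutions issues from $(0,u_0)$ and bifurcates from infinity to the right of $\lambda=0$.

{\rm(iii)} If $u_0\le0$ and $\omega=\Omega$, then $(P_\lambda)$ has at least two ordered solutions for every $\lambda>0$. A connected set of solutions $u\le u_0$ issues from $(0,u_0)$ and projects onto $[0,\infty)$.
\end{theo}

Parts (ii) and (iii) are the first and, after a change of sign, the third diagram in \cite{S2}. In the setting of that paper $u_0$ is always in $W^{2,n}_{loc}$. The condition $cu_0\not\equiv0$ excludes the case when $u_0$ solves $(P_\lambda)$ for all $\lambda$. Note that (i) requires no regularity of $\omega$.

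Hypothesis (H) can be dropped in Theorem \ref{t1} if $u_0$ is a strong solution with $Du_0\in L^q$. Nor is it needed to obtain two solutions for small data; see the remark after the proof of Theorem \ref{t1}. We do not know whether it can always be dropped.

It is natural to ask whether definiteness on the support of $c$ is enough, whatever the shape of this set. In our class of operators it is not.

\begin{theo}\label{t3}
There is $\mu>0$ such that for every $\delta>0$ we can find, on $\Omega=(-1,1)$, a coefficient $0\lneqq c\le\delta$ and an operator $G[u]=u''+H(x,u')$ satisfying (S) and (H) with $b=k=0$, such that $H(x,p)=p^2$ on $\mathrm{supp}(c)$, and $u=0$ is the only solution of \eqref{main} with $g=0$.
\end{theo}

Off the support of $c$ this Hamiltonian is not a quadratic form. Whether such an example exists for \eqref{model} is left open.

Theorems \ref{t1} and \ref{t2} follow from the next four propositions. Under (M), we discard the components of $\omega$ in which $c\le0$ a.e. We call a nonempty compact set $E$ {\it admissible} if $E\subset\omega$, or if $E=\overline\omega$ and (C) holds. We shall use the auxiliary problem
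\begin{equation}\label{aux}
-G[u]=\lambda cu+tc^+\ \mbox{ in }\Omega,\qquad u=g\ \mbox{ on }\partial\Omega .
\end{equation}

\begin{prop}\label{up} (upper bound)
Assume (M) and $c^+\not\equiv0$. There is $K_0>0$ such that for each admissible $E$ and all $C_0,\lambda_0>0$ there is $m_0$ with the following property. If
$$0<\lambda\le\lambda_0,\qquad m\ge\max\{m_0,K_0/\lambda\},\qquad 0\le t\le2\lambda m,$$
and $u$ solves \eqref{aux} with $|u|\le m$, then $t<2\lambda m$ and $\max_Eu<m-C_0$.
\end{prop}

\begin{prop}\label{low} (lower bound)
If (M) holds with $\omega=\Omega$, the supersolutions of $(P_\lambda)$, $0\le\lambda\le\lambda_0$, are uniformly bounded below.
\end{prop}

\begin{prop}\label{pert} (perturbation of a viscosity solution)
Let $u\in C(\ob)$ satisfy $G[u]=f\in L^n(\Omega)$. Assume either (H), or that $u\in W^{2,n}_{loc}$ and $Du\in L^q(\Omega)$. There are $\delta,C>0$, with $C\delta\le1$, such that for each $\phi\ge0$ with $\|\phi\|_n\le1$ there is $\Psi\in C(\ob)$, $0\le\Psi\le C$, for which
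$$
G[u+\varepsilon\Psi]\le f-\varepsilon\phi,\qquad G[u-\varepsilon\Psi]\ge f+\varepsilon\phi,\qquad 0\le\varepsilon\le\delta .
$$
\end{prop}

\begin{prop}\label{ex} (degree without comparison)
Let $\lambda>0$, and let $\uu\le\ou$ be a subsolution and a supersolution of $(P_\lambda)$.

{\rm(a)} There is a solution between $\uu$ and $\ou$.

{\rm(b)} Assume (M), $c^+\not\equiv0$, and that $\ou+\sigma$ is a supersolution for some $\sigma>0$. Let $E$ and $m$ be as in Proposition \ref{up} with $C_0=1+2\|\ou\|_\infty$. Suppose $m\ge\|\uu\|_\infty$, $m>\sigma+1+\|\ou\|_\infty$, and
\begin{equation}\label{offE}
-G[\ou]\ge\lambda c\ou+3\lambda mc^+\quad\mbox{in }\Omega\setminus E .
\end{equation}
Then $(P_\lambda)$ has a solution with $\uu\le u\le m$ and $\max(u-\ou)\ge\sigma$.
\end{prop}

Under (C) we can take $E=\overline\omega$. Then \eqref{offE} is automatic, and any large $m$ will do.

The use of two exponential changes together with growth lemmas comes from \cite{S2}, and a similar homotopy in $t$ is used in \cite{CJ,NS}. Chains of balls adapted to the size of the potential appear in \cite{SS}; here they replace the boundary Harnack estimates of \cite{S2}. Proposition \ref{pert} is an $x$-dependent variant of the change of unknown in \cite{BM}. The cut-off of the operator in Proposition \ref{ex} is in the spirit of \cite{Ev,Kr}, and the equicontinuity argument is close to \cite{KT}. The main new device is an obstacle whose height depends on the unknown. It enforces the inequalities that would normally come from the comparison principle, and it disappears from the equation in the limit.

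\head{Known facts used in the proofs}
Set $\LL^\pm w=\M^\pm(D^2w)\pm b|Dw|$, and extend $b,c,k$ by zero outside $\Omega$. Below $0\le F\in L^n$. The following can be found in \cite{CCKS,S1,KS1,KS2}.
\begin{itemize}
\item (ABP) If $\LL^+w\ge-F$ in a bounded open set, then $\sup w$ exceeds the supremum of $w$ on the boundary by at most $C\|F\|_n$.
\item (Solvability) There is $\chi\in W^{2,n}_{loc}(\Omega)\cap C(\ob)$ with $\LL^-\chi\ge F$ a.e.\ and $0\le\chi\le C\|F\|_n$.
\item (Stability) Let $G_j$ satisfy (S), and $G_j[\xi]\to G[\xi]$ in $L^n_{loc}$ for each $\xi\in W^{2,n}_{loc}$. If $G_j[u_j]\le f_j$, $u_j\to u$ locally uniformly and $f_j\to f$ in $L^n$, then $G[u]\le f$. The same holds for subsolutions.
\item (Growth lemma, from the weak Harnack inequality) For $\theta>0$ there is $\gamma>0$ such that if $r\le1$, $v\ge0$ and $\LL^-v\le F$ in $B_{4r}$, $|\{v\ge1\}\cap B_r|\ge\theta|B_r|$, and
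\begin{equation}\label{small}
r\|F\|_{L^n(B_{4r})}\le\gamma,
\end{equation}
then $v\ge\gamma$ in $B_{2r}$.
\item (Exponential changes) Set $\kappa_1=\nu\mu_1$ and $\kappa_2=\mu/\nu$. If $\LL^-u+\mu_1|Du|^2\le f$, then $v=e^{\kappa_1u}$ satisfies $\LL^-v\le\kappa_1fv$. If $\LL^+u+\mu|Du|^2\ge f$, then $v=e^{\kappa_2u}$ satisfies $\LL^+v\ge\kappa_2fv$.
\end{itemize}
For functions in $W^{2,n}_{loc}$, viscosity and a.e.\ inequalities are equivalent.

We need two consequences of the growth lemma. In both, \eqref{small} is assumed with a smaller $\gamma$, which in the first also depends on $\ell>0$.
\begin{itemize}
\item[(G1)] Suppose $u\le\ell$ in $B_{4r}\cap\Omega$, $u\le0$ on $B_{4r}\cap\partial\Omega$, $\LL^+u+\mu|Du|^2\ge-F$ in $B_{4r}\cap\{u>0\}$, and $|B_r\setminus\{u>0\}|\ge\theta|B_r|$. Then $u\le\ell-\gamma$ in $B_{2r}\cap\ob$.
\item[(G2)] Suppose $B_{4r}\subset\Omega$, $\LL^-u+\mu_1|Du|^2\le F$ in $B_{4r}\cap\{u<0\}$, and $u\ge0$ on half of $B_r$. Then $u\ge-1/\gamma$ in $B_{2r}$.
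\end{itemize}
For (G1) apply the growth lemma to $(e^{\kappa_2\ell}-e^{\kappa_2u^+})/(e^{\kappa_2\ell}-1)$, with $u^+=0$ outside $\Omega$. For (G2) apply it to $\min\{e^{\kappa_1u},1\}$.

Since $B_{2r}(y)\supset B_r(y')$ when $|y-y'|\le r$, we can iterate (G2), subtracting constants from $u$. In this way a lower bound is carried along a path of length $l$ with a loss of at most $(2+l/r)/\gamma$.

\head{Proof of Proposition \ref{up}}
{\it Step 1.} Let $B\subset\omega$ be a ball and $V\in L^n(B)$, $V^+\not\equiv0$. We claim that
\begin{equation}\label{none}
-G[u]\ge KV\ \mbox{ has no solution in }B,\ \mbox{ for all large }K.
\end{equation}
Take $\psi\in C^2(\overline B_2)$ and $A>0$ such that $\psi=0$ on $\partial B_2$, $\psi\ge2$ in $B_1$, $\psi\le A$ and $\M^-(D^2\psi)\ge-A{\bf1}_{B_1}$. Outside $B_1$ we can use a multiple of $|y|^{-\alpha}-2^{-\alpha}$ with $\alpha$ large.

Let $x_0$ be an $L^n$-Lebesgue point of $V$ with $V(x_0)>0$, and define $r$ by $\kappa_1r^2KV(x_0)=A$. If $u$ is a solution, let $v(y)$ be the multiple of $e^{\kappa_1u(x_0+ry)}$ with $\inf_{B_1}v=1$. By (S) and (M),
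$$
\M^-(D^2v)-\tilde b|Dv|\le(-A+\zeta)v\quad\mbox{in }B_2,
$$
where $\tilde b=rb$ and $\zeta=\kappa_1r^2k+A(1-V/V(x_0))$ are evaluated at $x_0+ry$. As $K\to\infty$, $\tilde b\to0$ in $L^q(B_2)$ and $\zeta\to0$ in $L^n(B_2)$. Where $w=\psi-v$ is positive,
$$\M^+(D^2w)+\tilde b|Dw|\ge-A|\zeta|-\tilde b|D\psi|.$$
So ABP gives $\sup w\le o(1)$. Since $\sup w\ge1$, \eqref{none} follows.

In each component of $\omega$ fix a ball $B^i\Subset\omega$ in which $c^+\not\equiv0$. Set $V=c^+/2-c^-$, and choose $K_0$ so that \eqref{none} holds in every $B^i$ for $K\ge K_0$.

If $t=2\lambda m$, the right-hand side of \eqref{aux} is at least $\lambda mV$, which is impossible. The same contradiction arises if $u\ge m/2$ in some $B^i$. It remains to show that this happens when $u(x_0)\ge m-C_0$ for some $x_0\in E$.

\smallskip
{\it Step 2.} As $E$ is admissible, the cone property holds at each of its points, with uniform $\vartheta,s_0$. Let $e$ be the direction of the cone at $x_0$. Take $\gamma$ suitable for (G2), and for (G1) with $\ell=1$ and $\theta=(\vartheta/2)^n/2$. The function $u$ satisfies the differential inequality of (G1) in $\Omega$, and that of (G2) in $\omega$, with $F=3\lambda m|c|+k$.

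Given $L>0$, choose $r_L\in(0,1)$ so small that $L\|c\|_{L^n(B)}+\|k\|_{L^n(B)}\le\gamma$ for all balls $B$ of radius $4r_L$. Then \eqref{small} holds for all radii up to
$$r=\min\{r_L,\,L/(3\lambda m)\}.$$
Set $J=\lfloor C_0/\gamma\rfloor+1$, $r_i=2^{-i}r$ and $D_i=B_{\vartheta r_i/2}(x_0+r_ie/2)\subset B_{r_i}(x_0)$. We may assume $g\le m-C_0-1$.

Suppose that for each $0\le i<J$ we have $u\le m-C_0-1$ on half of $D_i$. Applying (G1) successively to $u-(m-i\gamma-1)$ gives $u\le m-(i+1)\gamma$ in $B_{2r_i}(x_0)\cap\ob$. Thus $u(x_0)\le m-J\gamma<m-C_0$, which is false. Hence $u\ge m-C_0-1$ on half of some $D_i$.

We carry this bound by (G2), with balls of the same radius as $D_i$, along the axis of the cone to $x_0+s_0e$. We then continue to any point of the fixed ball in the same component of $\omega$. By compactness, the second part of the path can be chosen with bounded length and at a fixed distance from $\partial\omega$. We take $r_L$ small compared with this distance and with $s_0$. In that fixed ball we obtain
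$$
u\ge m-C_0-1-\frac{C_1}{r}\ge m-C_0-1-\frac{C_1}{r_L}-\frac{3C_1\lambda_0}{L}\,m,
$$
with $C_1$ independent of $L,\lambda,m,u$. Choosing $L=12C_1\lambda_0$ and then $m_0$ large gives $u\ge m/2$. \hfill$\Box$

\head{Proof of Proposition \ref{low}}
Let $v=\min\{e^{\kappa_1(u+\|g\|_\infty+1)},1\}$, extended by $1$ outside $\Omega$. Since $|s|e^{\kappa_1s}$ is bounded for $s\le0$, we have $\LL^-v\le C(|c|+k)$. The growth lemma and the exterior cone condition give $r_1,C_2>0$, independent of $u$, such that $u\ge-C_2$ within distance $2r_1$ of $\partial\Omega$.

Suppose $-m=\min u<-C_2$. In $\{u<0\}$ the inequality of (G2) holds with $F=\lambda_0m|c|+k$. Join a minimum point to a nearest boundary point by a segment. Apply (G2) along the part of this segment which lies at distance at least $r_1$ from $\partial\Omega$, with radius $\min\{r_L,L/(\lambda_0m)\}$, where $r_L\le r_1/4$ is as above. This gives $m\le C_2+C/r_L+C\lambda_0m/L$, and we take $L=2C\lambda_0$. \hfill$\Box$

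\head{Proof of Proposition \ref{pert}}
Assume (H). Let $A\ge8$ be a constant to be chosen, and take $\zeta\in C^\infty(\R^n)$ with $|u-\zeta|<1/A$ in $\ob$. For a bounded $\chi\in W^{2,n}_{loc}$ set $\beta=\varepsilon e^\chi$, assume $\beta\le1/4$, and define
$$
\Phi(x,s)=s-\beta(x)\big(1+A(s-\zeta(x))^2\big).
$$
Let $\xi\in W^{2,n}_{loc}$ be such that $d=\xi-\zeta$ satisfies $|d|<1/A$. Put $S=1+Ad^2\in[1,2]$ and $t=1-2A\beta d$, so that $|t-1|\le2\beta$. For $\tilde\xi=\Phi(x,\xi)$ we have
\begin{align*}
D\tilde\xi&=tD\xi+\beta(2Ad\,D\zeta-SD\chi),\\
D^2\tilde\xi&=tD^2\xi+\beta(2Ad\,D^2\zeta-SD^2\chi-Z),
\end{align*}
where
$$
Z=S\,D\chi\otimes D\chi+2Ad\,(Dd\otimes D\chi+D\chi\otimes Dd)+2A\,Dd\otimes Dd .
$$
Since $Ad^2\le1/8$, we have $Z\ge\frac12D\chi\otimes D\chi+A\,Dd\otimes Dd$.

Compare $G[\tilde\xi]$ with $G(x,tD\xi,tD^2\xi)$ by (S), and the latter with $tG[\xi]$ by (H). Using $|D\xi|\le|Dd|+|D\zeta|$ we get $G[\tilde\xi]-f\le t(G[\xi]-f)+\beta R$, with
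\begin{align*}
R={}&-S\LL^-\chi-\tfrac\nu2|D\chi|^2-\nu A|Dd|^2+C_\mu\big(|Dd|^2+|Dd||D\chi|+\beta|D\chi|^2\big)\\
&+C_\zeta\big(1+b+|Dd|+|D\chi|\big)+2k+2|f| .
\end{align*}
Here $C_\mu$ depends only on $\mu$, and $C_\zeta$ does not depend on $\chi,\xi,\varepsilon$. Fix $A$ large in terms of $\mu,\nu$, and then fix $\zeta$. If $C_\mu\beta\le\nu/8$, Young's inequality gives $R\le-S\LL^-\chi+W$, with a fixed $0\le W\in L^n$.

Now choose $\chi$ with $\LL^-\chi\ge W+\phi$ and $0\le\chi\le C$, where $C$ is independent of $\phi$. The restrictions on $\beta$ hold for $\varepsilon\le\delta$, with $\delta$ independent of $\phi$, and we obtain
\begin{equation}\label{jets}
G[\tilde\xi]-f+\varepsilon\phi\le t\,(G[\xi]-f)\quad\mbox{a.e.},\qquad 1/2\le t\le3/2 .
\end{equation}

Suppose $\tilde\xi\in W^{2,n}_{loc}$ touches $\Phi(x,u)$ from below. As $\partial_s\Phi\ge1/2$, near the contact point $\tilde\xi=\Phi(x,\xi)$, where $\xi$ touches $u$ from below. Moreover $\xi\in W^{2,n}_{loc}$, since it is a smooth function of $(\tilde\xi,\chi,\zeta)$. Hence \eqref{jets} shows that $G[\Phi(x,u)]\le f-\varepsilon\phi$ in the viscosity sense. The first inequality follows with
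$$\Psi=C-e^\chi\big(1+A(u-\zeta)^2\big)$$
and $C$ large. For the second, repeat the argument with $-u$, $-\zeta$ and $-G(x,-p,-X)$.

If instead $u\in W^{2,n}_{loc}$ and $Du\in L^q$, then (S) alone gives
$$
G[u-\beta]\le f-\beta\big(\M^-(D^2\chi)-(b+2\mu|Du|)|D\chi|\big)\quad\mbox{when }\mu\beta\le\nu .
$$
We choose $\chi\ge0$ so that the bracket is at least $\phi$, and take $\Psi=C-e^\chi$. In this case the constants do not depend on $f$ or $k$. \hfill$\Box$

\head{Proof of Proposition \ref{ex}}
{\it Step 1. Approximate problems.} Let $\pi_j(x,p)$ be the projection of $p$ on $\overline B_j$ if $b(x)\le j$, and zero otherwise. Set
$$
G_j(x,p,X)=\max\big\{\mathrm{tr}X-j,\ \min\{G(x,\pi_j(x,p),X),\ \mathrm{tr}X+j\}\big\}.
$$
These operators satisfy (S) and $|G_j(x,0,0)|\le k$, and each is Lipschitz in $p$, uniformly in $x$. By dominated convergence, $G_j[\xi]\to G[\xi]$ in $L^n_{loc}$ for $\xi\in W^{2,n}_{loc}$.

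For $a>0$ and $f\in L^n$, the problem $-G_j[u]+au=f$ in $\Omega$, $u=g$ on $\partial\Omega$, has a viscosity solution. This is the existence theorem of \cite{CKLS} for measurable, proper, uniformly elliptic operators which are Lipschitz in $p$. The solution satisfies $|\Delta u-au+f|\le j$ in the viscosity sense, hence in the sense of distributions, so $u\in W^{2,n}_{loc}$. By ABP it is therefore unique and depends continuously on $f$. The bound on $\Delta u$ and the exterior cone condition show that $f\mapsto u$ is compact from $L^n$ to $C(\ob)$.

Let $(\psi^-,\psi^+)$ range over a compact subset of $C(\ob)^2$, with $\psi^-\le\psi^+$ in $\Omega$ and $\psi^-\le g\le\psi^+$ on $\partial\Omega$. Let $\lambda,t\ge0$ range over a bounded set. Put $\Pi v=\min\{\max\{v,\psi^-\},\psi^+\}$, and let $T_jv$ be the solution of
$$-G_j[u]+a_ju=(a_j+\lambda c)\Pi v+tc^+,\qquad u=g\mbox{ on }\partial\Omega.$$
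A fixed point of $T_j$ satisfies
\begin{equation}\label{pen}
-G_j[u]+a_j(u-\Pi u)=\lambda c\,\Pi u+tc^+ .
\end{equation}
We choose $a_j$ so large that all these fixed points satisfy
\begin{equation}\label{close}
\psi^--1/j\le u\le\psi^++1/j .
\end{equation}
To see that this is possible, let $\eta=1/(3j)$ and take a smooth $\zeta$ with $\psi^+\le\zeta\le\psi^++\eta$ and $|\Delta\zeta|\le C_j$. In $\{u>\zeta+\eta\}$ we have
$$-\Delta(u-\zeta)\le(j+C_j+C|c|-a_j\eta)^+.$$
The right-hand side tends to zero in $L^n$ as $a_j\to\infty$, and ABP applies. The lower bound is symmetric.

\smallskip
{\it Step 2. Passage to the limit.} Let $u_j$ be fixed points, $j\to\infty$, with $\psi_j^\pm\to\psi^\pm$ and $(\lambda_j,t_j)\to(\lambda,t)$. By \eqref{pen}, the differential inequality of (G1) holds with $F=C|c|+k$ for $u_j$ in $\{u_j>\psi_j^-\}$, and for $-u_j$ in $\{u_j<\psi_j^+\}$.

We claim that $(u_j)$ is equicontinuous. Otherwise, for some $x_0\in\ob$,
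$$4\ell:=\lim_{r\to0}\ \limsup_{j\to\infty}\ \mathop{\rm osc}_{B_r(x_0)\cap\ob}u_j>0.$$
Fix $\eta\ll\ell$. For small $r$ there is $j\ge1/\eta$ such that the oscillation of $u_j$ is at least $4\ell-\eta$ in $B_{2r}$ and at most $4\ell+\eta$ in $B_{4r}$, while $\psi_j^\pm$ and $g$ oscillate by at most $\eta$ in $B_{4r}$.

Let $M_j$ and $m_j$ be the supremum and the infimum of $u_j$ in $B_{4r}\cap\ob$. By \eqref{close}, $\psi_j^-\le m_j+2\eta$ and $\psi_j^+\ge M_j-2\eta$ there. So both functions
$$u_j-M_j+\ell\qquad\mbox{and}\qquad m_j+\ell-u_j$$
satisfy the inequality of (G1) where they are positive. If $x_0\in\Omega$, one of them is nonpositive on half of $B_r$. If $x_0\in\partial\Omega$, one of them is nonpositive on $B_{4r}\cap\partial\Omega$, and the exterior cone gives the measure condition. In both cases (G1) yields $4\ell-\eta\le4\ell+\eta-\gamma$, with $\gamma$ independent of $\eta$ and $r$. This is false for small $\eta$, and the claim is proved. The same argument without obstacles shows that bounded sets of solutions of $(P_\lambda)$, $\lambda\le\lambda_0$, are precompact.

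Thus a subsequence converges uniformly to some $u$, with $\psi^-\le u\le\psi^+$. By stability, $u$ is a supersolution of \eqref{aux} in $\{u<\psi^+\}$ and a subsolution in $\{u>\psi^-\}$. Write $f=\lambda cu+tc^+$. We claim:
\begin{itemize}
\item[$(*)$] $u$ is a supersolution of \eqref{aux} in all of $\Omega$, provided that near the contact set $\{u=\psi^+\}\cap\Omega$ either $\psi^+$ is a supersolution of \eqref{aux}, or $-G[\psi^+]\ge f$. The symmetric statement holds for $\psi^-$.
\end{itemize}
Indeed, for each $\eta>0$ we have $-G[\psi^+]\ge f-\eta\lambda|c|$ near the contact set. A test function which touches $u$ from below at a contact point also touches $\psi^+$ from below. Hence $-G[u]\ge f-\eta\lambda|c|$ in $\Omega$, and we let $\eta\to0$ by stability.

Part (a) now follows. Take $\psi^-=\uu$, $\psi^+=\ou$ and $t=0$. The resulting map $T_j'$ is compact with bounded range, so it has a fixed point, and $(*)$ applies.

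\smallskip
{\it Step 3. The moving obstacle.} For $v\in C(\ob)$ and $s\in[0,1]$ set
$$
N(v)=\max_E(v-\ou)^+,\qquad
\Theta_s(N)=(1-s)\min\{(2N-\sigma)^+,N+1\}+s(N+1).
$$
Then $0\le\Theta_s(N)\le N+1$, and $\Theta_s(N)>N$ if $N>\sigma$ or $s=1$. Let $m'=m-1-\|\ou\|_\infty>\sigma$. On $\{N\le m'\}$ define $T_{j,s}v$ as in Step 1, with
$$
\psi^-=\uu,\qquad \psi^+=\ou+\Theta_s(N(v)),\qquad t=2\lambda ms .
$$
This is a compact homotopy, and $|\psi^\pm|\le m$. The lower obstacle is a subsolution of \eqref{aux} in $\Omega$. By \eqref{offE}, the upper one is a supersolution in $\Omega\setminus E$. Put
$$\mathcal O_\rho=\{v:\ N(v)<\rho,\ \|v\|_\infty<m+2\}.$$

Consider a limit $(s,u)$ of fixed points as $j\to\infty$. If $N(u)>\sigma$ or $s=1$, then $u<\psi^+$ on $E$, so $u$ solves \eqref{aux} by $(*)$. Proposition \ref{up} therefore excludes $s=1$. It also excludes $N(u)=m'$, which would imply $\max_Eu\ge m-C_0$. Together with \eqref{close}, this shows that for large $j$
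$$\deg(I-T_{j,0},\mathcal O_{m'},0)=\deg(I-T_{j,1},\mathcal O_{m'},0)=0.$$

On $\overline{\mathcal O}_{\sigma/2}$ we have $T_{j,0}=T_j'$. The map $T'_j$ has bounded range, and by \eqref{close} all its fixed points lie in $\mathcal O_{\sigma/2}$. Hence $\deg(I-T_{j,0},\mathcal O_{\sigma/2},0)=1$. So $T_{j,0}$ has a fixed point with $\sigma/2\le N<m'$.

A limit $u$ of these fixed points satisfies $\sigma/2\le N(u)\le\Theta_0(N(u))$, which forces $N(u)\ge\sigma$. If $N(u)>\sigma$, we have seen that $u$ solves $(P_\lambda)$. If $N(u)=\sigma$, the upper obstacle is the supersolution $\ou+\sigma$, and $(*)$ applies again. \hfill$\Box$

\head{Proof of Theorem \ref{t1}}
Apply Proposition \ref{pert} to $u_0$, with $f=-c_0u_0$. Set $R=\|u_0\|_\infty+2$ and $\delta_0=\delta/(R+1)$.

First take $\varepsilon=R\|c-c_0\|_n$ and $\varepsilon\phi=R|c-c_0|$. Since $c_0\le0$,
$$
-G[u_0+\varepsilon\Psi]\ge c_0u_0+R|c-c_0|\ge c\,(u_0+\varepsilon\Psi).
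$$
Likewise $u_0-\varepsilon\Psi$ is a subsolution. Proposition \ref{ex}(a) gives a solution $u_1$ with $|u_1-u_0|\le C\varepsilon\le1$. So far (M) and (C) were not used.

Next take $\sigma=\delta_0/\|c^+\|_n$ and $\delta\phi=R|c-c_0|+\sigma c^+$. With the corresponding $\Psi$, the function $\ou=u_0+1+\delta\Psi$ satisfies $\ou\ge u_1$ and $-G[\ou]\ge c\ou+\sigma c^+$. So $\ou$ and $\ou+\sigma$ are supersolutions. Proposition \ref{ex}(b), with $\lambda=1$, $\uu=u_1$ and $E=\overline\omega$, gives $u_2$. \hfill$\Box$

\medskip
We remark that for small data (H) is not needed. Apply the second case of Proposition \ref{pert} to $u=0$, and suppose that
$$\delta\phi:=|G(\cdot,0,0)|+(\|g\|_\infty+2)c^+$$
has $L^n$-norm at most $\delta$. Then $\ou=-\uu=\|g\|_\infty+\delta\Psi$ and $\sigma=1$ can be used in Proposition \ref{ex}. Hence under (M) and (C) there are two solutions whenever $c^+\not\equiv0$, for every operator satisfying (S) and every $c^-$. This answers the question from \cite{S1} for definite gradient terms.

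\head{Proof of Theorem \ref{t2}}
(i) The solution $u_{\lambda,1}$ is given by the first part of the previous proof. Let $\delta$ be the constant of Proposition \ref{pert} for $u_0$. Choose $\delta_1\in(0,K_0)$ and a compact set $E\subset\omega$ such that
$$\delta\phi:=2\delta_1|c|+3K_0c^+{\bf1}_{\Omega\setminus E}$$
has $L^n$-norm at most $\delta$. The function $\ou=u_0+1+\delta\Psi$ does not depend on $\lambda$, and $-G[\ou]\ge\delta\phi$. For small $\lambda$, Proposition \ref{ex}(b) applies with $\uu=u_{\lambda,1}$, $\sigma=\delta_1/\lambda$ and $m=K_0/\lambda$. This proves (i).

\smallskip
From now on $c\ge0$, and we normalize $\|c\|_n=1$. We first make an observation. Suppose $w=g$ on $\partial\Omega$, $G[w]=f\in L^n$, and $-f\ge\lambda c(w+\rho)$, where $\rho>0$ in $\Omega$. Then there are $\ou\ge w$ and $\sigma>0$ such that $\ou$ and $\ou+\sigma$ are supersolutions of $(P_\lambda)$.

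Indeed, apply Proposition \ref{pert} to $w$ with $\phi=2C\lambda c{\bf1}_{\{\rho<\eta\}}$, where $\eta>0$ is so small that $\|\phi\|_n\le1$. Take $\ou=w+\varepsilon\Psi$ and $\sigma=C\varepsilon\le\eta/2$. Then
$$-G[\ou]\ge\lambda c(w+2\sigma)\ge\lambda c(\ou+\sigma).$$

Note also that for $\lambda>0$ solutions $w\ge u_0$ in (ii) are positive in $\Omega$, and solutions $w\le u_0$ in (iii) are negative. This is clear if $u_0$ has no zero. If $u_0\in W^{2,n}_{loc}$, it follows from the strong maximum principle for $|w-u_0|$, which is not identically zero because $cu_0\not\equiv0$.

\smallskip
(ii) Here $u_0$ is a subsolution for all $\lambda\ge0$. Let $\bar\lambda$ be the supremum of the $\lambda$ for which there is a solution above $u_0$. It is positive by Propositions \ref{pert} and \ref{ex}(a), and finite by \eqref{none} with $V=cu_0$.

For $0<\lambda<\bar\lambda$, take a solution $w\ge u_0$ of $(P_{\lambda'})$ with $\lambda'>\lambda$. The observation, with $\rho=(\lambda'/\lambda-1)w$, and Proposition \ref{ex} give two ordered solutions above $u_0$.

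Among the solutions of $(P_\lambda)$ between $u_0$ and $w$, let $u$ minimize $\int_\Omega u$. Set $N_0(u)=\max_{\overline\omega}(u-u_0)^+$. Since $c=0$ outside $\omega$, the function $\min\{u,u_0+N_0(u)+1\}$ is a supersolution. By Proposition \ref{ex}(a) and minimality, it equals $u$. Proposition \ref{up}, with $m=\max u$ and $t=0$, now bounds $u$ as $\lambda\uparrow\bar\lambda$. A limit of these solutions solves $(P_{\bar\lambda})$.

To obtain the connected set, let $\Psi$ correspond to $u_0$ and $\phi=c$. Put $\varepsilon=\min\{\lambda\|v\|_\infty,\delta\}$ and define $T_j(\lambda,v)$ with $t=0$ and
$$\psi^-=u_0,\qquad\psi^+=u_0+\varepsilon\big(\Psi+(N_0(v)+1)/\delta\big),$$
for $0\le\lambda\le\bar\lambda+1$ and $\|v\|_\infty\le R$, where $R$ is large. At $\lambda=0$ this map is constant. By the Leray--Schauder theorem, a continuum of fixed points joins $\{\lambda=0\}$ to $\{\lambda=\bar\lambda+1\}\cup\{\|v\|_\infty=R\}$. By Step 2 in the proof of Proposition \ref{ex}, a subsequence of these continua converges in the Hausdorff metric to a continuum $\mathcal C_R$.

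The elements of $\mathcal C_R$ solve $(P_\lambda)$, by $(*)$. Indeed, if $\lambda\|u\|_\infty\le\delta$ then $-G[\psi^+]\ge\varepsilon c\ge\lambda cu$, and otherwise $u<\psi^+$ on $\overline\omega$. So $\mathcal C_R$ meets $\{\lambda=0\}$ exactly at $(0,u_0)$, and reaches $\|u\|_\infty=R$. Since $u\le u_0+N_0(u)+2$ on $\mathcal C_R$, Proposition \ref{up} gives $\lambda\max u\le C$ there, uniformly in $R$. The union of the $\mathcal C_R$ is the required set.

\smallskip
(iii) Let $w$ be any supersolution of $(P_\lambda)$. Use the obstacles $\psi^+=w$ and $\psi^-=-C'$, where $-C'$ is below the bound in Proposition \ref{low}. A limit of fixed points is a supersolution by $(*)$, so it does not touch $\psi^-$. Thus there is a solution below $w$.

Since $u_0$ is a supersolution for all $\lambda\ge0$, we get a solution $w\le u_0$ of $(P_{\lambda/2})$, and then a solution $u_1\le w$ of $(P_\lambda)$. The observation, with $\rho=-w/2$, and Proposition \ref{ex}(b) give a second solution above $u_1$.

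The connected set is obtained as in (ii), on $0\le\lambda\le\lambda_0$, with $\psi^+=u_0$ and $\psi^-=u_0-\varepsilon(\Psi+C'/\delta)$, $C'$ large. The limits are supersolutions, hence bounded below. If $\lambda\|u\|_\infty\le\delta$ then $-G[\psi^-]\le\lambda cu$, and otherwise $u>\psi^-$. So they are solutions, and for large $R$ the continuum reaches $\lambda=\lambda_0$, which is arbitrary. \hfill$\Box$

\head{Proof of Theorem \ref{t3}}
Set $a=10^{-3}$, $L=3+2/a$, $\varepsilon=a/(4L)$ and $\varrho=(1-\varepsilon/(48a))^{-1}$. Let $\tau_j=\tau\varrho^j$ with $\tau$ large, and $\ell_j=\ell\varrho^{-j/2}$, where $\ell$ is determined by $\sum_{j\ge1}L\ell_j=1$. Divide $(0,1)$ into intervals $I_j$ of length $L\ell_j$, with $I_{j+1}$ immediately to the left of $I_j$. Let $y\in[0,L]$ be the increasing affine coordinate on $I_j$, and $Q=-\ell_jp$.

Put $H=p^2$ if $p\ge0$ or $x\le0$. For $x\in I_j$ and $p<0$ put
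$$
\ell_j^2H=\begin{cases}
Q^2,&0\le y\le1,\\
a^{-1}Q\,(Q-2a)^+\big(1-Q/(\varepsilon\tau_j)\big)^+,&1<y<3,\\
-Q^2,&3\le y<L .
\end{cases}
$$
Let $c=1/(\tau\ell^2)$ where $0\le y\le1$, and $c=0$ elsewhere. Then $\|c\|_\infty\to0$ as $\tau\to\infty$. Also $|H_p|\le3|p|/a$, so (S) and (H) hold with an absolute constant $\mu$.

Let $u$ be a solution. It belongs to $C^{1,1}_{loc}$, since $e^{\pm\mu u}$ are semiconvex. If $\min u=-m<0$, then $u''\le\|c\|_\infty m$ where $u'>0$. So $u(1)\le-m+4\|c\|_\infty m<0$, which is false. Thus $u\ge0$. Then $u''\le-(u')^2$ where $u'>0$, which gives $u'\le1$ on $[0,1)$.

In $I_j$ write $Q=-\ell_ju'=-u_y$. Then $Q\ge-a$ and $Q_y=\ell_j^2H+{\bf1}_{\{y\le1\}}u/\tau_j$. Let $\theta_j$ be the value of $u/\tau_j$ at $y=0$. We claim that
\begin{equation}\label{ind}
|Q(0)|\le a\quad\mbox{and}\quad\theta_j\le12a\qquad\mbox{for all }j .
\end{equation}
This is clear for large $j$. If it holds for $j$, then on $[0,1]$ we have $|Q|\le14a$ and $|Q_y-\theta_j|\le a/4$. Hence $Q\le\varepsilon\tau_j$ throughout $I_j$, and the last piece of $H$ gives $Q(L)\le a/2$. Moreover:
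\begin{itemize}
\item if $\theta_j\le a/2$, then $Q<2a$ throughout $I_j$;
\item if $\theta_j\ge6a$, then $Q(1)\ge4a$. On $(1,3)$ we have $Q_y\ge Q^2/(4a)$ as long as $Q\le\varepsilon\tau_j/2$, so $Q\ge\varepsilon\tau_j/2$ on $[2,3]$.
\end{itemize}
Therefore at the right end of $I_j$
$$u\le\max\{6a,\,12a-\varepsilon/2\}\tau_j+1\le12a\tau_{j-1}.$$
As $\ell_{j-1}\le2\ell_j$, \eqref{ind} follows by downward induction.

Suppose some $\theta_j>a/2$, and take the least such $j$. Across $I_j$ the function $u$ decreases by at most $L\varepsilon\tau_j=a\tau_j/4$. Across each interval to the right of $I_j$ it decreases by at most $2aL$. So $u(1)\ge a\tau_j/4-2aLj$, which is positive for all $j$ when $\tau$ is large. This contradiction shows that $Q<2a$ everywhere.

Finally, let $F=(u')^-$. Let $\beta$ be the Lipschitz function which vanishes at the ends of each $I_j$ and satisfies $\beta'={\bf1}_{\{0<y<1\}}-{\bf1}_{\{3<y<4\}}$. Then $F'\le\beta'F^2+cu$, and so
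$$\big(F/(1+\beta F)\big)'\le cu.$$
Also $0\le\beta F\le2a$, and $u'\ge0$ on $(-1,0]$ because $e^u$ is affine there. It follows that $F\le2\|c\|_\infty\max u$ on $(0,1)$. Since $u(1)=0$, we get $\max u\le2\|c\|_\infty\max u$, and so $u=0$. \hfill$\Box$

\end{document}
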